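# A sharp splitting theorem for the Hochschild and factorization homology of Thom spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumberg proved that $THH(\mathrm{Th} f)\simeq \mathrm{Th} f\wedge BX_+$ as $E_\infty$-rings when $f\colon X\to BF$ is an infinite loop map. We determine exactly how much of this theorem holds for $n$-fold loop maps, over all base rings and with the circle replaced by any closed connected framed manifold $M$. The splitting holds universally, with a prescribed amount of commutativity, if and only if the stable fundamental class of $M$ desuspends by a corresponding amount. For $THH$ the optimal structure is $E_{n-3}$, rather than the $E_{n-1}$ expected by Blumberg, Cohen and Schlichtkrull. We also give a double loop map to $BF$ for which the splitting fails even as spectra.

## 1. Introduction

Let $R$ be an $E_\infty$-ring, and write $BF=BGL_1\mathbb S$. An *$E_n$-map* means a map $f\colon X\to \mathrm{Pic}(R)$ of grouplike $E_n$-spaces. Its Thom spectrum $\mathrm{Th} f$ is an $E_n$-$R$-algebra. Hochschild and factorization homology are taken relative to $R$. We write $A[B]=A\otimes\Sigma^\infty_+B$. An $E_0$-algebra is a module with a unit map.

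### Previous results

Consider the formula
$$THH(\mathrm{Th} f)\simeq (\mathrm{Th} f)[BX].\tag{1}$$

* Blumberg [Bl] proved (1) as $E_\infty$-rings for $E_\infty$-maps. He also proved it additively for $E_2$-maps whose Thom spectrum refines to an $E_\infty$-ring. Schlichtkrull [Sc] treated $E_\infty$-maps with the circle replaced by any space. Rasekh, Stonek and Valenzuela [RSV] extended this to all $R$.
* Blumberg, Cohen and Schlichtkrull [BCS] proved $THH(\mathrm{Th} f)\simeq \mathrm{Th} f\wedge \mathrm{Th}(\eta\circ Bf)$ for $E_2$-maps, and proved (1) additively for $E_3$-maps. See [BSS, Theorem 6.6] for general $R$. After their Theorem 3, the authors of [BCS] state the expectation that (1) is an equivalence of $E_{n-1}$-rings when $f$ is an $E_n$-map.
* The recent preprint [GT] proves a version of (1) for $E_n$-maps, $n>1$, whose Thom spectrum admits an $E_{n+1}$-structure.
* Klang [Kl] described the factorization homology of $\mathrm{Th} f$ as a Thom spectrum. She obtained a splitting for $E_n$-maps and manifolds embedded with a framed tubular neighborhood in $\mathbb R^n$ [Kl, Proposition 3.8]. An equivariant version is [HKZ, Theorem 5].

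These results all give sufficient conditions for a splitting. We give a necessary and sufficient one.

### New results

Let $M$ be a closed connected smooth manifold of dimension $d\ge1$, with a trivialization of $TM\oplus\mathbb R^{n-d}$. For an $E_n$-algebra $A$ write $\int_MA=\int_{M\times\mathbb R^{n-d}}A$. This is an $E_{n-d}$-algebra. Let
$$[M]\in\pi_d^s(M_+)$$
be the Pontryagin–Thom class, that is, the framed bordism class of $\mathrm{id}_M$. Let $M^\circ$ be $M$ minus an open disc, and put
$$X_M=\mathrm{Map}(M^\circ,B^dX).$$
For the circle with its Lie framing, $\int_MA=THH(A)$ and $X_M=BX$.

**Theorem A.** *Let $k\geq0$, and suppose $j=n-d-k\ge1$. The following are equivalent.*

*(a) For every $E_\infty$-ring $R$ and every $E_n$-map $f\colon X\to\mathrm{Pic}(R)$, there is an equivalence of $E_k$-$R$-algebras*
$$\int_M\mathrm{Th} f\simeq(\mathrm{Th} f)[X_M].$$

*(b) The class $[M]$ is in the image of $\pi_{d+j}(\Sigma^jM_+)\to\pi^s_d(M_+)$.*

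*If (b) holds, the equivalence can be chosen naturally in $f$. If (b) fails, there is a counterexample with $R$ connective and $X$ connected. When $k=0$, its two sides are not even equivalent as $R$-modules.*

No naturality is assumed in (a). When (a) holds, we say that *the $E_k$-splitting holds for all $E_n$-maps*.

**Corollary B.** *Let $0\le k<n-d$.*

1. *For $THH$, the $E_k$-splitting holds for all $E_n$-maps if and only if $k\le n-3$.*
2. *For $d$-fold iterated $THH$ with $d\le3$, it holds if and only if $k\le n-d-2$. For $d\ge4$ it holds for every $k\le n-d-1$.*
3. *For every framed $M$ it holds when $n-k\ge2d+1$. This bound is optimal for $S^1$, $S^3$ and $S^7$ with their Lie or Cayley framings. If $d\ne1,3,7$, then $n-k\ge2d$ suffices.*
4. *For a framed surface and $k=n-3$, it holds if and only if the Arf invariant vanishes.*

For example, fourfold iterated $THH$ splits for every $E_5$-map, whereas threefold iterated $THH$ does not split for every $E_4$-map. Proposition 2.3 gives the corresponding sharp form of Blumberg's theorem on Thom spectra with extra commutativity.

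The counterexamples in Theorem A use square-zero extensions of $\mathbb S$ as base rings. I do not know whether Theorem A remains true with $R=\mathbb S$ fixed. For $THH$ over the sphere we prove the following.

**Theorem C.**

1. *There is a double loop map $f\colon X=\Omega^2\Sigma\mathbb OP^2\to BF$ for which $THH(\mathrm{Th} f)$ and $\mathrm{Th} f\wedge BX_+$ are not equivalent as spectra.*
2. *For every $n\equiv7\pmod 8$ there is an $E_n$-map to $BF$ for which they are not equivalent as $E_{n-2}$-rings.*
3. *For every $n\ge2$ there is an $E_n$-map to $BF$ for which they are not equivalent as $E_{n-1}$-rings.*

Part 3 is an elementary rational observation that may be known to experts. The implication (b)⇒(a) of Theorem A is a multiplicative refinement of arguments in [BCS] and [Kl]. The main work is the converse. It rests on a desuspension theorem, Theorem 4.1, which we deduce from the Segal conjecture.

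## 2. The splitting

Fix an $E_n$-map $f$. Write $\mathrm{pic}=\mathrm{pic}(R)$ for the Picard spectrum, and set
$$Y=B^nX,\qquad g=B^nf\colon Y\to\Omega^\infty\Sigma^n\mathrm{pic}.$$
In this section we allow $j=0$ as well. Put
$$N=n-k=d+j,\qquad K=\Sigma^jM_+,\qquad \alpha=\Sigma^j[M]\in\pi_N^s(K).$$
Let $q\colon K\to S^N$ be induced by collapsing $M^\circ$. With the orientation given by the framing, $q_*\alpha=1$. Define
$$h\colon \mathrm{Map}_*(K,Y)\xrightarrow{g_*}\Omega^\infty F(\Sigma^\infty K,\Sigma^n\mathrm{pic})\xrightarrow{\alpha^*}\Omega^\infty\Sigma^k\mathrm{pic}.$$

The next statement is Klang's description [Kl], with the multiplicative structure recorded.

**Proposition 2.1.** *There is a natural equivalence of $E_k$-$R$-algebras $\int_M\mathrm{Th} f\simeq\mathrm{Th}(\Omega^kh)$. The map $i\colon\mathrm{Th} f\to\int_M\mathrm{Th} f$ given by a disc in $M$ is induced by $q^*\colon\Omega^NY\to\mathrm{Map}_*(K,Y)$.*

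*Proof.* Let $W$ be a framed $n$-manifold that is the interior of a compact manifold with boundary. Atiyah duality gives $\Sigma^\infty_+W\simeq F(\Sigma^\infty W^+,S^n)$, compatibly with framed open embeddings and with products. The projection $W\to *$ dualizes to a map $c_W\colon S^n\to\Sigma^\infty W^+$. We obtain a map
$$u_W=c_W^*\circ g_*\colon\mathrm{Map}_*(W^+,Y)\to\mathrm{Pic}(R).$$
The maps $c_W^*$ are natural maps of spectra, and they add under disjoint union. Hence $W\mapsto u_W$ is a symmetric monoidal functor to spaces over $\mathrm{Pic}(R)$. Its restriction to discs is the $E_n$-algebra $f$.

Nonabelian Poincaré duality [AF, §4] says that $\int_WX\to\mathrm{Map}_*(W^+,Y)$ is an equivalence. Colimits of spaces over $\mathrm{Pic}(R)$ are computed on underlying spaces, so $u_W\simeq\int_Wf$. The Thom spectrum functor is symmetric monoidal and preserves colimits [ABG]. Thus $\mathrm{Th}(u_W)\simeq\int_W\mathrm{Th} f$ as symmetric monoidal functors of $W$.

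Take $W=M\times\mathbb R^j\times U$, where $U$ ranges over disjoint unions of copies of $\mathbb R^k$. Then $W^+=K\wedge U^+$ and $c_W=\alpha\wedge c_U$, so the resulting $E_k$-algebra over $\mathrm{Pic}(R)$ is $\Omega^kh$. The last assertion is naturality for the inclusion of a disc in $M$. ∎

**Lemma 2.2.** *Suppose there is an $E_k$-$R$-algebra map $e\colon\int_M\mathrm{Th} f\to\mathrm{Th} f$ such that $ei$ is an equivalence. Then $\int_M\mathrm{Th} f\simeq(\mathrm{Th} f)[X_M]$ as $E_k$-$R$-algebras.*

*Proof.* Put $u=\Omega^kh$. Its domain is $E=\mathrm{Map}(M,B^dX)$. Restriction to $M^\circ$ gives a fiber sequence of $E_k$-spaces $X\to E\xrightarrow{\pi}X_M$. The base is connected, because $B^dX$ is $(d-1)$-connected and $M^\circ$ has the homotopy type of a complex of dimension at most $d-1$.

The map $(\mathrm{id},\pi)\colon E\to E\times X_M$ induces the first of the $E_k$-maps
$$\mathrm{Th}\,u\longrightarrow(\mathrm{Th}\,u)[X_M]\xrightarrow{\ e\ }(\mathrm{Th} f)[X_M].$$
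Their composite is the colimit, over $b\in X_M$, of the maps
$$\mathrm{Th}(u|_{\pi^{-1}b})\to\mathrm{Th}\,u\to\mathrm{Th} f.$$
At the base point this map is $ei$. Since $X_M$ is connected, it is an equivalence for every $b$. ∎

**Proof of (b)⇒(a) in Theorem A.** Let $a\colon S^N\to K$ stabilize to $\alpha$. Then $h\simeq\Omega^Ng\circ a^*$. So $a^*\colon\mathrm{Map}_*(K,Y)\to\Omega^NY$ induces an $E_k$-map $e\colon\mathrm{Th}(\Omega^kh)\to\mathrm{Th} f$. Since $qa$ has degree one, $ei$ is an equivalence, and Lemma 2.2 applies. Once $a$ and a homotopy $\Sigma^\infty a\simeq\alpha$ are fixed, the construction is natural in $f$. ∎

As in [Bl], extra commutativity is needed only on the Thom spectrum.

**Proposition 2.3.** *Let $f$ be an $E_{k+1}$-map, $k\ge0$. Suppose the induced structure on $A=\mathrm{Th} f$ extends to an $E_{k+3}$-$R$-algebra structure. Then $THH(A)\simeq A[BX]$ as $E_k$-$R$-algebras.*

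By Corollary B(1), one cannot replace $k+3$ by $k+2$.

*Proof.* Give $S^1\times\mathbb R^2$ the product framing. The derivative of its standard embedding in $\mathbb R^3$ represents the generator of $\pi_1SO(3)=\mathbb Z/2$. Precompose with $(z,v)\mapsto(z,zv)$, where $\mathbb R^2=\mathbb C$. The derivative is now nullhomotopic, so we obtain a framed embedding.

Its product with $\mathbb R^k$ induces an $E_k$-map $e\colon THH(A)\to A$. The composite $ei$ comes from a framed embedding $\mathbb R^3\to\mathbb R^3$, so it is an equivalence. Apply Lemma 2.2 with $d=1$ and $n=k+1$. ∎

## 3. From a splitting to a lifting problem

We use the universal property of Thom spectra [AB, §3] in the following form. Let $V$ be a pointed $k$-connected space, let $v\colon V\to B^{k+1}GL_1R$ be a pointed map, and let $R\to R'$ be a map of $E_\infty$-rings. Then an $E_k$-$R$-algebra map $\mathrm{Th}(\Omega^kv)\to R'$ exists if and only if $v$ becomes null in $B^{k+1}GL_1R'$.

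If $X$ is connected, then $Y$ is $n$-connected. So $\Omega^NY$ and $\mathrm{Map}_*(K,Y)$ are $k$-connected, and both $\Omega^Ng$ and $h$ lift uniquely to $B^{k+1}GL_1R$.

**Lemma 3.1.** *Let $R$ be connective and $X$ connected. Suppose that $\int_M\mathrm{Th} f\simeq(\mathrm{Th} f)[X_M]$ as $E_k$-$R$-algebras, or merely as $R$-modules if $k=0$. If $\Omega^Ng$ becomes null in $B^{k+1}GL_1R'$, then so does $h$.*

*Proof.* The universal property gives an $E_k$-map $\mathrm{Th} f\to R'$. Form the composite
$$\mathrm{Th}(\Omega^kh)\simeq(\mathrm{Th} f)[X_M]\to\mathrm{Th} f\to R'.$$
If $k\ge1$, this is an $E_k$-map, and the universal property gives the claim.

If $k=0$, its image on $\pi_0$ contains $1$. The $\pi_0R$-module $\pi_0\mathrm{Th}\,h$ is generated by the unit, since $R$ is connective and the domain of $h$ is connected. So the unit maps to an invertible element of $\pi_0R'$. Multiplying by its inverse gives an $E_0$-map, and the universal property again applies. ∎

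Let $\mathrm{ev}\colon\Sigma^\infty\Omega^NY\to\Sigma^{-N}\Sigma^\infty Y$ be the evaluation map. Say that $\alpha\in\pi_N^s(K)$ *lifts over* a pointed space $Z$ if
$$\alpha\wedge Z\colon\Sigma^\infty Z\to\Sigma^{-N}\Sigma^\infty(K\wedge Z)$$
factors up to homotopy through $\mathrm{ev}\colon\Sigma^\infty\Omega^N(K\wedge Z)\to\Sigma^{-N}\Sigma^\infty(K\wedge Z)$.

**Proposition 3.2.** *Suppose the equivalence in Lemma 3.1 exists for all $E_n$-maps with $R$ connective and $X$ connected. Then $\alpha$ lifts over every $(n+1)$-connected pointed space $Z$.*

*Proof.* Put $Y=K\wedge Z$, and define a spectrum $G$ by the cofiber sequence
$$\Sigma^N\Sigma^\infty\Omega^NY\xrightarrow{\Sigma^N\mathrm{ev}}\Sigma^\infty Y\xrightarrow{\ \delta\ }\Sigma^{n+1}G.$$
The first two terms are $(n+1)$-connected, so $G$ is connected. Let $R=\mathbb S\oplus G$ be the trivial square-zero extension.

The spectrum $G$ is a direct summand of $gl_1R$. Indeed, the fiber of the split surjection $gl_1(\mathbb S\oplus G)\to gl_1\mathbb S$ is a product-preserving functor of the connective spectrum $G$, with underlying space $\Omega^\infty G$. A product-preserving functor from an additive $\infty$-category to spaces lifts uniquely to connective spectra [GGN, §2]. So this fiber is $G$.

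Let $g\colon Y\to\Omega^\infty\Sigma^{n+1}G\to B^{n+1}GL_1R$ be given by $\delta$, and let $f=\Omega^ng$. The map $\Omega^Ng$ is null because $\delta\circ\Sigma^N\mathrm{ev}$ is null. By Lemma 3.1 with $R'=R$, the map $h$ is null.

Restrict $h$ along the unit $Z\to\mathrm{Map}_*(K,K\wedge Z)$ and project to the summand $G$. The result is adjoint to $\Sigma^{-N}\delta\circ(\alpha\wedge Z)$. This composite is therefore null, and the cofiber sequence gives the required lift. ∎

## 4. A desuspension theorem

**Theorem 4.1.** *Let $K$ be a finite wedge of connected nilpotent finite complexes, let $N\ge2$, and let $\alpha\in\pi_N^s(K)$. Suppose that for every prime $p$ there is an $m\ge1$ such that $\alpha$ lifts over $(BC_p)^{\wedge m}$. Then $\alpha$ is in the image of $\pi_N(K)\to\pi_N^s(K)$.*

This completes the proof of Theorem A. For $j\ge1$ we have $\Sigma^jM_+\simeq S^j\vee\Sigma^jM$, a wedge of nilpotent finite complexes. The space $(BC_p)^{\wedge(n+2)}$ is $(n+1)$-connected. So the hypothesis of Proposition 3.2 implies (b).

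A lift over $S^0$ would immediately desuspend $\alpha$. We pass from a highly connected $Z$ to $S^0$ by mapping out of $BC_p$, an idea familiar from the work of Lannes [La]. Our lift is only a stable map, so we use the Tate construction to do this.

Fix a prime $p$. Cohomology and cochains in this section have coefficients in $\mathbb F_p$.

### 4.1. A tower approximating $\Sigma^\infty\Omega^N$

Let $S_\bullet$ be the pointed simplicial set $\Delta^N/\partial\Delta^N$. Following Anderson [An], consider the cosimplicial space $\mathrm{Map}_*(S_\bullet,Y)$, whose terms are finite powers of $Y$. For $r\geq N$ put
$$T_r(Y)=\mathrm{Tot}_r\,\Sigma^\infty\mathrm{Map}_*(S_\bullet,Y).$$
This is a finite limit. The coaugmentation and the maps $\Sigma^\infty\mathrm{Map}_*(S_i,Y)\to F(\Sigma^\infty S_i,\Sigma^\infty Y)$ give natural maps, compatible in $r$,
$$\Sigma^\infty\Omega^NY\longrightarrow T_r(Y)\longrightarrow\Sigma^{-N}\Sigma^\infty Y.\tag{2}$$
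Their composite is $\mathrm{ev}$.

We need the following standard lemma. It does not require a uniform lower bound.

**Lemma 4.2.** *Let $\{E_r\}$ be a tower of bounded below spectra with finitely generated homotopy groups. If $\mathrm{colim}_rH^*(E_r)=0$, then $\lim_r(E_r)^\wedge_p=0$.*

*Proof.* We also have $\mathrm{colim}_rH^*(E_r/p)=0$. By exactness and induction, $\mathrm{colim}_r[E_r/p,F]=0$ for every spectrum $F$ such that $\bigoplus_t\pi_tF$ is a finite $p$-group.

Given $r$ and $t$, take $F=\tau_{\le t}(E_r/p)$. It follows that $\pi_t(E_{r'}/p)\to\pi_t(E_r/p)$ is zero for some $r'\ge r$. The Milnor sequence now gives $\lim_rE_r/p=0$. The spectrum $\lim_r(E_r)^\wedge_p$ is $p$-complete and vanishes modulo $p$, so it is zero. ∎

**Lemma 4.3.** *Let $L$ be a pointed space with finitely many components, all of whose homotopy groups in positive degrees are finite $p$-groups. Then*
$$(\Sigma^\infty\Omega^NL)^\wedge_p\longrightarrow\lim_rT_r(L)^\wedge_p$$
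*is an equivalence.*

*Proof.* The spaces $L$ and $\Omega^NL$ have finitely generated homology groups. By Lemma 4.2, applied to the cofibers of the first map in (2), it suffices to show that $\mathrm{colim}_rH^*(T_rL)\to\widetilde H^*(\Omega^NL)$ is an isomorphism.

Cochains take finite limits of spectra to finite colimits. So we must show that
$$\big|C^*\mathrm{Map}_*(S_\bullet,L)\big|\longrightarrow C^*(\Omega^NL)\tag{3}$$
is an equivalence. By the Künneth theorem the source is $|S_\bullet\otimes C^*L|=S^N\otimes C^*L$. Here $\otimes$ is the tensor of a pointed space with an augmented $E_\infty$-$\mathbb F_p$-algebra, and (3) is the canonical comparison map (compare [Ku]).

For the circle, the comparison map is
$$S^1\otimes C^*L=\mathbb F_p\otimes_{C^*L}\mathbb F_p\longrightarrow C^*(\Omega L).$$
Both sides depend only on the base component of $L$. Dwyer's convergence theorem for the Eilenberg–Moore spectral sequence [Dw] says that this map is an equivalence when the homology is of finite type and $\pi_1L$ acts nilpotently on each $H_t(\Omega L;\mathbb F_p)$. That holds here because $\pi_1L$ is a finite $p$-group.

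The space $\Omega L$ again satisfies the hypotheses of the lemma. Since $S^N\otimes(-)\simeq S^{N-1}\otimes(S^1\otimes-)$, induction on $N$ shows that (3) is an equivalence. ∎

**Lemma 4.4.** *Let $K$ be a connected nilpotent finite complex. The image of*
$$\pi_0\lim_rT_r(K)^\wedge_p\longrightarrow\pi_N^s(K)\otimes\mathbb Z_p$$
*is contained in the image of $\pi_N(K)\otimes\mathbb Z_p$.*

*Proof.* Let $K\to\{K_i\}$ be the Bousfield–Kan $\mathbb F_p$-completion tower. It has the following properties [BK, Chapters I, III and VI]. Each $K_i$ is connected, its homotopy groups are finite $p$-groups, and
$$\mathrm{colim}_iH^*(K_i)\cong H^*(K),\qquad \pi_N(K)\otimes\mathbb Z_p\cong\lim_i\pi_N(K_i).$$
The groups $\pi_t^s(K_i)$ are then finite $p$-groups. Lemma 4.2, applied to the cofibers of $\Sigma^\infty K\to\Sigma^\infty K_i$, gives
$$\pi^s_N(K)\otimes\mathbb Z_p\cong\lim_i\pi_N^s(K_i).$$

Let $y$ be in the image in question, and let $y_i$ be its image in $\pi_N^s(K_i)$. By naturality and Lemma 4.3, $y_i$ is in the image of
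$$\mathrm{ev}\colon\pi_0\Sigma^\infty\Omega^NK_i\to\pi_N^s(K_i).$$
The source is generated by the components $a\in\pi_N(K_i)$, and $\mathrm{ev}$ sends such a generator to the stabilization of $a$. Stabilization is a homomorphism. Hence the set of elements of $\pi_N(K_i)$ that stabilize to $y_i$ is nonempty.

These sets are finite and form a tower, so their inverse limit is nonempty. An element of it is an element of $\pi_N(K)\otimes\mathbb Z_p$ that stabilizes to $y$. ∎

### 4.2. The Segal conjecture

Write $P=BC_p$. All Tate constructions below are for the trivial action. We use this form of the Segal conjecture.

**Theorem** (Lewis–May–McClure [LMM], Carlsson [Ca]). *For a finite elementary abelian $p$-group $V$, the composite*
$$\Sigma^\infty_+\mathrm{Map}(P,BV)\longrightarrow(\Sigma^\infty_+BV)^{hC_p}\longrightarrow(\Sigma_+^\infty BV)^{tC_p}\tag{4}$$
*is a $p$-adic equivalence.*

In its usual form, the theorem says that $(\Sigma^\infty_{C_p}E_+)^{C_p}\to(\Sigma^\infty_+BV)^{hC_p}$ is a $p$-adic equivalence, where $E=\mathrm{Map}(EC_p,BV)$ is the equivariant classifying space. Taking cofibers of the norm maps from the homotopy orbits gives (4), because $E^{C_p}=\mathrm{Map}(P,BV)$.

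Let $P'=\mathrm{Map}(P,P)$ be the unbased mapping space, pointed by the constant map at the base point. Put
$$Z=P^{\wedge m},\qquad Z'=(P')^{\wedge m}.$$
Evaluating all factors at the same point of $P$ gives a map $P\to\mathrm{Map}_*(Z',Z)$. For any functor $F$ from pointed spaces to spectra, we obtain a map $P\to\mathrm{Map}(F(Z'),F(Z))$, and hence a map
$$\tau_F\colon F(Z')\longrightarrow F(Z)^{hC_p}\longrightarrow F(Z)^{tC_p}.$$
It is natural in $F$. Call $F$ *good* if $\tau_F$ is a $p$-adic equivalence.

**Lemma 4.5.** *For a finite pointed complex $K$, the functors $T_r(K\wedge-)$ and $\Sigma^{-N}\Sigma^\infty(K\wedge-)$ are good.*

*Proof.* The source and target of $\tau_F$ are exact in $F$. So good functors are closed under finite limits, finite colimits, extensions, and smashing with finite spectra.

For $t\ge1$, the spectrum $\Sigma^\infty Z^{\wedge t}$ is the total cofiber of the cube $I\mapsto\Sigma^\infty_+P^I$, where $I\subseteq\{1,\dots,mt\}$. The same holds for $Z'$ and $P'$. Applying (4) with $V=C_p^I$ at each vertex shows that the functor $\Sigma^\infty(-)^{\wedge t}$ is good. In particular $\Sigma^{-N}\Sigma^\infty(K\wedge-)$ is good.

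The functor $\Sigma^\infty\big((K\wedge-)^{\times i}\big)$ has a finite filtration whose quotients are finite sums of functors $\Sigma^\infty K^{\wedge t}\wedge(-)^{\wedge t}$. It is therefore good. Finally, $T_r(K\wedge-)$ is a finite limit of such functors. ∎

### 4.3. Proof of Theorem 4.1

The lifting hypothesis is preserved by pushing $\alpha$ forward along a map of pointed spaces. Also, $\alpha$ is the sum of its projections to the wedge summands. So we may assume that $K$ is connected and nilpotent.

Fix $p$, and take $Z=P^{\wedge m}$ as in the hypothesis. Choose
$$\ell\colon\Sigma^\infty Z\to\Sigma^\infty\Omega^N(K\wedge Z)\quad\text{with}\quad \mathrm{ev}\circ\ell\simeq\alpha\wedge Z.$$
The space $P'$ is disconnected, since the identity of $P$ is essential. So $S^0$ is a retract of $P'$, and hence of $Z'$. Choose $S^0\xrightarrow{\iota}Z'\xrightarrow{\rho}S^0$ with $\rho\iota=\mathrm{id}$.

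After $p$-completing every term, we have the following maps, coherently compatible in $r$:
$$\mathbb S\xrightarrow{\iota}\Sigma^\infty Z'\xrightarrow{\tau}(\Sigma^\infty Z)^{tC_p}\xrightarrow{\ell}\big(\Sigma^\infty\Omega^N(K\wedge Z)\big)^{tC_p}\to T_r(K\wedge Z)^{tC_p}\xleftarrow[\ \simeq\ ]{\tau}T_r(K\wedge Z')\xrightarrow{\rho}T_r(K).$$
The backward arrow is an equivalence of towers by Lemma 4.5. We obtain a class $\tilde\alpha\in\pi_0\lim_rT_r(K)^\wedge_p$.

We compute its image under the second map of (2). Since $\mathrm{ev}\circ\ell\simeq\alpha\wedge Z$, the class obtained in $\pi_0\big(\Sigma^{-N}\Sigma^\infty (K\wedge Z)\big)^{tC_p}$ is
$$(\alpha\wedge Z)^{tC_p}\circ\tau\circ\iota=\tau\circ(\alpha\wedge Z')\circ\iota.$$
The equality is naturality of $\tau$ for the transformation $\alpha\wedge-$. By Lemma 4.5, the map $\tau$ on the right is a $p$-adic equivalence. Thus the image of $\tilde\alpha$ in $\pi_N^s(K)\otimes\mathbb Z_p$ is
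$$(K\wedge\rho)\circ(\alpha\wedge Z')\circ\iota=\alpha.$$

Let $C$ be the cokernel of $\pi_N(K)\to\pi_N^s(K)$. By Lemma 4.4, the class of $\alpha$ vanishes in $C\otimes\mathbb Z_p$. This holds for every $p$, and $C$ is finitely generated. So $\alpha$ vanishes in $C$. ∎

## 5. Proof of Corollary B

A stable class on a finite wedge desuspends if and only if each of its components does. We apply this to condition (b). The facts used about homotopy groups of spheres are in [To].

**Parts 1 and 2.** Iterated $THH$ is factorization homology over the torus $T^d$ with its Lie framing. For the circle,
$$[S^1]=(\eta,1)\in\pi_1^s(S^0)\oplus\pi_1^s(S^1).$$
For $j\ge1$, the coordinate projections give an equivalence
$$\Sigma^jT^d_+\simeq\bigvee_{I\subseteq\{1,\dots,d\}}S^{j+|I|}.$$
The class $[T^d]=[S^1]^{\wedge d}$ has component $\eta^{d-|I|}$ on the summand indexed by $I$.

Every power of $\eta$ desuspends to $S^2$, so (b) holds for $j\ge2$. For $j=1$, the only remaining condition is that $\eta^d$ desuspend to $S^1$. Since $\pi_{d+1}(S^1)=0$, this means $\eta^d=0$, which holds exactly when $d\ge4$.

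**Part 3.** Write $K\simeq S^j\vee\Sigma^jM$. By Freudenthal's theorem, the second component of $\alpha$ desuspends when $j\ge d-1$, and the first desuspends when $j\ge d+1$.

Suppose $j=d\ne1,3,7$. Represent the first component by a class in $\pi_{2d+1}(S^{d+1})$. Its Hopf invariant is zero if $d$ is even, and is even if $d$ is odd [Ad1]. In the odd case, subtract a multiple of the Whitehead square, which is stably trivial, to make the Hopf invariant zero. By the EHP sequence the class then comes from $\pi_{2d}(S^d)$.

For $d=1,3,7$, the stated framings of $S^d$ represent generators of $\pi_d^s=\mathbb Z/2,\ \mathbb Z/24,\ \mathbb Z/240$. These do not come from $\pi_{2d}(S^d)=0,\ \mathbb Z/12,\ \mathbb Z/120$. So (b) fails for $j\le d$.

**Part 4.** Here $d=2$ and $j=1$. The component on $\Sigma M$ desuspends, as in Part 3. The component on $S^1$ is the framed bordism class of $M$ in $\pi_2^s=\mathbb Z/2$, which is its Arf invariant. It desuspends to $S^1$ if and only if it is zero. ∎

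## 6. Counterexamples over the sphere

### Proof of Theorem C(1) and C(2)

Make the following choices, with $s=2m-n$.

| Case | $Z$ | $m$ | $\beta\in\pi_s\mathbb S$ | $R'$ |
|---|---|---|---|---|
| $n=2$ | $\mathbb OP^2$ | $8$ | $\kappa\in\pi_{14}\mathbb S$ | $\tau_{\le15}\mathbb S$ |
| $n\equiv7\pmod8$ | $(\mathbb HP^2)^{\wedge r}$ with $4r\ge n$ | $4r$ | $\mu_s$ | $\tau_{\le s+1}ko$ |

Toda's class $\kappa$ satisfies $2\kappa=0$ and $\eta\kappa\ne0$, and we have $\sigma\cdot\pi_8\mathbb S=0$ [To, Chapter XIV]. In the second row $s\equiv1\pmod 8$, and $\mu_s$ is Adams's element of order two with nonzero image in $\pi_sko$ [Ad2]. So in both rows $2\beta=0$, and $\eta\beta$ is nonzero in $\pi_{s+1}R'$.

We identify the positive homotopy groups of a ring spectrum with those of its spectrum of units. This respects multiplication by $\eta$ in degrees at least $2$, and by $\sigma$ in degrees at least $8$, since these operations are then precomposition with unstable maps.

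In both rows, the positive-dimensional cells of $Z$ have dimensions divisible by $4$ and lying between $m$ and $2m$. There is a single top cell, and there is a class $x\in H^m(Z;\mathbb Z)$ whose square generates $H^{2m}(Z;\mathbb Z)$. Let $\gamma\colon Z\to S^{2m}$ collapse the lower cells. Define
$$g\colon Y=\Sigma Z\xrightarrow{\Sigma\gamma}S^{2m+1}\xrightarrow{\ \beta\ }B^{n+1}GL_1\mathbb S,\qquad f=\Omega^ng\colon X=\Omega^nY\to BF.$$
The space $X$ is connected because $m\ge n$.

We apply Lemma 3.1 with $M=S^1$, $k=n-2$ and $N=2$. Put $\Theta=B^{n-1}GL_1R'$. Its homotopy groups vanish above degree $2m$. It suffices to show that $\Omega^2g$ becomes null in $\Theta$ and that $h$ does not.

*Step 1: $\Omega^2g$ becomes null in $\Theta$.* The integral homology of $\Omega\Sigma Z$ is the tensor algebra on $\widetilde H_*(Z)$. So $\Omega\Sigma Z$ has a cell structure whose positive-dimensional cells have dimensions divisible by $4$ and at least $m$.

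By Adams and Hilton [AH], $H_*(\Omega^2Y;\mathbb Z)$ is the homology of a tensor algebra on generators of degrees congruent to $3$ modulo $4$ and at least $m-1$. A word of degree $2m$ would have length at least $4$, and hence degree at least $4m-4>2m$. So this complex is zero in degree $2m$. It follows that $H_{2m}(\Omega^2Y)=0$ and that $H_{2m-1}(\Omega^2Y)$ is free.

The simply connected space $\Omega^2Y$ therefore has a CW model with no $2m$-cells. Let $W$ be its $(2m-1)$-skeleton. On $W$, the map $\Omega^2\Sigma\gamma$ compresses to a map
$$w\colon W\to S^{2m-1}\subset\Omega^2S^{2m+1}.$$
The pullback of the fundamental class along $w$ is the restriction of the double cohomology suspension of $\Sigma(x^2)$.

Modulo $2$ we have $\Sigma(x^2)=Sq^m(\Sigma x)$. Its double cohomology suspension is $Sq^m$ of a class of degree $m-1$, so it vanishes. The integral class is therefore divisible by $2$.

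By Hopf's theorem, $[W,S^{2m-1}]\cong H^{2m-1}(W;\mathbb Z)$. So $w$ factors through the degree two map of $S^{2m-1}$. Since $2\beta=0$, the map $\Omega^2g$ is null on $W$. All remaining cells have dimension greater than $2m$, so the nullhomotopy in $\Theta$ extends over $\Omega^2Y$.

*Step 2: $h$ does not become null in $\Theta$.* The projection $K=\Sigma(S^1_+)\to\Sigma S^0=S^1$ sends $\alpha$ to $\eta$. Hence the composite
$$Z\longrightarrow\Omega\Sigma Z=\mathrm{Map}_*(S^1,Y)\longrightarrow\mathrm{Map}_*(K,Y)\xrightarrow{\ h\ }\Theta$$
is $\gamma^*(\eta\beta)$, where $0\ne\eta\beta\in\pi_{2m}\Theta$.

Let $Z_0$ be $Z$ without its top cell. There is an exact sequence
$$[\Sigma Z_0,\Theta]\longrightarrow\pi_{2m}\Theta\xrightarrow{\gamma^*}[Z,\Theta].$$
We show that the first map is zero.

* If $n=2$, then $Z_0=S^8$, and the first map is multiplication by $\sigma$ from $\pi_8\mathbb S$ to $\pi_{15}\mathbb S$. This is zero.
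* If $n\equiv7\pmod 8$, the positive-dimensional cells of $\Sigma Z_0$ have dimensions $4i+1$. We have $\pi_{4i+1}\Theta=\pi_{4i+2-n}GL_1R'=0$, because $4i+2-n\equiv3\pmod4$. So $[\Sigma Z_0,\Theta]=0$.

Thus $\gamma^*(\eta\beta)\ne0$. Lemma 3.1 now rules out an equivalence of $E_{n-2}$-rings, and for $n=2$ it rules out an equivalence of spectra. ∎

### Proof of Theorem C(3)

Take $Y=S^{2r}$ with $2r>n$, and let $f$ be the trivial map on $X=\Omega^nY$. By Proposition 2.1, the two $E_{n-1}$-rings are
$$\mathbb S[\Omega^{n-1}LY]\quad\text{and}\quad\mathbb S[\Omega^{n-1}(\Omega Y\times Y)],$$
where $LY$ is the free loop space. Both $LY$ and $\Omega Y\times Y$ are $(n-1)$-connected.

For an $(n-1)$-connected space $V$, the algebra $H\mathbb Q[\Omega^{n-1}V]$ has a unique augmentation to $H\mathbb Q$. Its $(n-1)$-fold bar construction is $H\mathbb Q[V]$. So an equivalence of the two rings would force $LY$ and $\Omega Y\times Y$ to have the same Betti numbers.

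We have $H^{4r-2}(\Omega Y;\mathbb Q)=\mathbb Q$. The standard Sullivan model of $LY$ has generators $x,y,\bar x,\bar y$ of degrees $2r,\ 4r-1,\ 2r-1,\ 4r-2$, with $dy=x^2$ and $d\bar y=-2x\bar x$. Since $r\ge2$, its part of degree $4r-2$ is spanned by $\bar y$, which is not a cocycle. Thus $H^{4r-2}(LY;\mathbb Q)=0$, and the Betti numbers differ. ∎
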